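# Sharp comparison inequalities for multivariate gamma and normal distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

One centered normal vector gives at least as much probability as another to every symmetrical n-rectangle if and only if no principal minor of its covariance matrix exceeds the corresponding minor of the other. This is proved for all multivariate gamma distributions with integer degrees of freedom, together with the best possible bounds for the ratio of two distribution functions. The criterion contains the Gaussian correlation inequality and Royen's "more PLOD" inequality for these degrees of freedom, and it needs no monotone path between the two matrices. For every non-integer degree of freedom, the formal extension of the Gaussian correlation inequality to all correlation matrices is shown to be false. If one of its two groups has at most two components, the inequality holds whenever the distribution exists.

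***Keywords and phrases***: probability inequalities, multivariate normal distribution, multivariate gamma distribution, Gaussian correlation inequality, lower orthant order, principal minors

2020 Mathematics Subject Classification: 60E15

## 1. Introduction and Notation

**Notation**: The determinant of a matrix $A$ is $|A|$, its transpose is $A^t$, and $A_M$ is its principal submatrix with indices in $M\subseteq\{1,\dots,n\}$. We put $|A_\varnothing|=1$. The entrywise product is $A\circ B$, and $\|u\|$ is the Euclidean norm. Inequalities between vectors are read componentwise. Unless stated otherwise, $R$ and $S$ are non-singular $(n\times n)$-covariance matrices and $T=diag(t_1,\dots,t_n)$ with $t_j\ge0$. The gamma density with shape parameter $\alpha$ is $g_\alpha$, and its cumulative distribution function (cdf) is $G_\alpha$. Both vanish on the negative axis.

The $\Gamma_n(\alpha,R)$-distribution of Krishnamoorthy and Parthasarathy [7], with $2\alpha$ degrees of freedom, has the Laplace transform (Lt)

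$$|I_n+RT|^{-\alpha}=\Big(\sum_M|R_M||T_M|\Big)^{-\alpha}.\tag{1.1}$$

For every $\alpha>0$ this is the Lt of a finite signed measure on $[0,\infty)^n$, with a continuous distribution function $G_\alpha(x;R)$ (see the series (1.8) in [14]). If the measure is non-negative, $\alpha$ is called admissible for $R$. All $\alpha$ with $2\alpha\in\mathbb N$ or $2\alpha>[(n-1)/2]$ are admissible [15]. For an $N_n(0,R)$-vector $X$ we have $G_{1/2}(x;R)=P(X_j^2\le2x_j,\ j=1,\dots,n)$.

We ask for which pairs of matrices

$$G_\alpha(x;R)\ge G_\alpha(x;S)\quad\text{for all }x.\tag{1.2}$$

For $2\alpha=1$ this is the two-sided analogue of Slepian's problem. Šidák [18] showed that it is not enough to compare the correlations one by one. Sufficient conditions were given by Anderson [1], Šidák [18], and Bølviken and Joag-Dev [2]. The best known case is the Gaussian correlation inequality (GCI). With

$$R_\tau=\begin{pmatrix}R_{11}&\tau R_{12}\\ \tau R_{21}&R_{22}\end{pmatrix},\quad R_1=R,$$

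and blocks of sizes $n_1,n_2$, it reads

$$G_\alpha(x;R)\ge G_\alpha(x_1,\dots,x_{n_1};R_{11})\,G_\alpha(x_{n_1+1},\dots,x_n;R_{22}).\tag{1.3}$$

Royen proved (1.3) for $2\alpha\in\mathbb N$ or $2\alpha>n-2$ in [13] (theorem 1 in [14]), and for $2\alpha>[(n-1)/2]$ in [15]. Theorems 2 and 3 in [14] treat smaller $\alpha$ for special matrices. Theorem 4 in [14] gives (1.2) for correlation matrices with $r_{ij}\ge s_{ij}>0$ if $S^{-1}$ has no positive off-diagonal element. All these results rest on the identity

$$\frac{\partial}{\partial\tau}G_\alpha(x;R_\tau)=-\alpha\sum_{M\ne\varnothing}\frac{\partial|R_{\tau,M}|}{\partial\tau}\Big(\prod_{j\in M}\frac{\partial}{\partial x_j}\Big)G_{\alpha+1}(x;R_\tau),\tag{1.4}$$

applied along a path of matrices on which all principal minors are monotone and $\alpha+1$ is admissible.

Theorem 1 in section 2 answers the question completely for $2\alpha\in\mathbb N$: only the minors of $R$ and $S$ matter, and no path is needed. Theorem 2 is the version for products of convex sets. Section 3 gives some consequences, including pairs of matrices that no monotone path can join.

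Section 4 deals with non-integer $2\alpha$. Theorem 4 shows that theorem 1, and even (1.3), cannot be extended to all matrices for any such value. Theorem 5 improves the ranges in theorems 2 and 3 of [14]. Whether the criterion of theorem 1 remains sufficient for non-integer $2\alpha$, when both distributions exist, is not decided here.

The proof of theorem 2 uses the rotation of two independent copies, known from the work of Ball and of Lieb [8] on Gaussian extremizers. Nakamura and Tsuji [11] applied this device to inverse Brascamp–Lieb inequalities for even log-concave functions, and Milman [9] obtained a second proof of the GCI from their result. The additional step here is to exchange the two normal vectors in each of the two rotated variables in turn. The one-block case of theorem 2 is contained in theorem 1.1 of Milman, Nakamura and Tsuji [10]. Zhao [19] characterizes a related order for two Wishart blocks with fixed marginals, where it reduces to a scaling of the cross-covariance matrix.

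## 2. Proof of the comparison theorem

**Theorem 1.** Let $2\alpha\in\mathbb N$. Then, for all positive numbers $x_1,\dots,x_n$,

$$\min_M\left(\frac{|S_M|}{|R_M|}\right)^{\alpha}\le\frac{G_\alpha(x;R)}{G_\alpha(x;S)}\le\max_M\left(\frac{|S_M|}{|R_M|}\right)^{\alpha},\tag{2.1}$$

where $M$ runs through all subsets of $\{1,\dots,n\}$, including $\varnothing$. The bounds are the infimum and the supremum of the ratio. Both inequalities are strict, unless all principal minors of $R$ and $S$ coincide. In particular,

$$G_\alpha(x;R)\ge G_\alpha(x;S)\ \text{ for all }x\quad\Longleftrightarrow\quad|R_M|\le|S_M|\ \text{ for all }M.\tag{2.2}$$

We derive this from the following theorem, in which $R$ and $S$ may be singular.

**Theorem 2.** Let $X\sim N_n(0,R)$ and $Y\sim N_n(0,S)$ be split into blocks $X_{(i)},Y_{(i)}\in\mathbb R^{n_i}$, $i=1,\dots,p$, and let $c>0$. The following statements are equivalent.

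(i) For all closed convex sets $K_i=-K_i\subseteq\mathbb R^{n_i}$,
$$P(Y_{(i)}\in K_i,\ i=1,\dots,p)\le c\,P(X_{(i)}\in K_i,\ i=1,\dots,p).$$

(ii) $|I_n+RB|\le c^2|I_n+SB|$ for all $B=B_1\oplus\dots\oplus B_p$ with positive semi-definite $(n_i\times n_i)$-blocks $B_i$.

**Proof of theorem 2.** With $q(u)=\frac12u^tBu$ we have $Ee^{-q(X)}=|I_n+RB|^{-1/2}$, and likewise for $Y$. The function $e^{-q}$ is a mixture of indicator functions of sets $K_1\times\dots\times K_p$. Hence (i) implies (ii).

Now assume (ii) and fix $\Lambda>0$. Let $\mathcal F(L)$ be the class of all even convex $C^3$-functions on $\mathbb R^n$ of the form $\Phi(u)=\sum_i\varphi_i(u_{(i)})$ whose directional derivatives satisfy

$$\partial_h^2\Phi\le\Lambda,\qquad|\partial_h^3\Phi|\le L$$

everywhere, for all unit vectors $h$. Put

$$C(L)=\sup_{\Phi\in\mathcal F(L)}\frac{Ee^{-\Phi(Y)}}{Ee^{-\Phi(X)}}.$$

*Step 1: $C(L)\le c+bL$, with $b$ independent of $L$.* We may assume $\Phi(0)=0$. Since $\Phi$ is even and convex, $\nabla\Phi(0)=0$ and $0\le\Phi(u)\le\frac12\Lambda\|u\|^2$. The Hessian $B$ of $\Phi$ at $0$ is a matrix as in (ii). With $q(u)=\frac12u^tBu\ge0$, Taylor's formula gives

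$$|e^{-\Phi(u)}-e^{-q(u)}|\le|\Phi(u)-q(u)|\le\tfrac16L\|u\|^3.$$

By (ii), $Ee^{-q(Y)}\le cEe^{-q(X)}$. Therefore

$$Ee^{-\Phi(Y)}\le cEe^{-\Phi(X)}+\tfrac16L\,(cE\|X\|^3+E\|Y\|^3).$$

The claim follows from $Ee^{-\Phi(X)}\ge|I_n+\Lambda R|^{-1/2}$.

*Step 2: $C(L)\le C(L/\sqrt2)$.* For $\Phi\in\mathcal F(L)$ let

$$\Psi(u,v)=\Phi\Big(\frac{u+v}{\sqrt2}\Big)+\Phi\Big(\frac{u-v}{\sqrt2}\Big).$$

Because $\Phi$ is even, $\Psi(u,v)=\Psi(v,u)=\Psi(-u,v)$. For fixed $v$, the function $\Psi(\cdot,v)$ is even, convex and a sum of functions of the single blocks. Its second directional derivatives are at most $2\cdot2^{-1}\Lambda=\Lambda$. Its third ones are bounded by $2\cdot2^{-3/2}L=L/\sqrt2$. So $\Psi(\cdot,v)$ belongs to $\mathcal F(L/\sqrt2)$, and by symmetry so does $\Psi(u,\cdot)$.

Let $X',Y'$ be copies of $X,Y$, all four vectors being independent. The pair $((X+X')/\sqrt2,(X-X')/\sqrt2)$ has the same distribution as $(X,X')$, and likewise for $Y$. We apply the definition of $C'=C(L/\sqrt2)$ first conditionally on $Y'$, then conditionally on $X$:

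$$\big(Ee^{-\Phi(Y)}\big)^2=Ee^{-\Psi(Y,Y')}\le C'\,Ee^{-\Psi(X,Y')}\le C'^2\,Ee^{-\Psi(X,X')}=C'^2\big(Ee^{-\Phi(X)}\big)^2.$$

This proves the claim.

*Step 3.* The two steps give $C(L)\le C(2^{-k/2}L)\le c+2^{-k/2}bL$ for every $k$. Hence $C(L)\le c$ for all $L$ and $\Lambda$.

For non-empty $K_i$, let $\varphi_i$ be the convolution of $k\cdot dist(\cdot,K_i)$ with a smooth even probability density supported in the ball of radius $k^{-2}$. Then $\varphi_i$ is even, convex and non-negative, and its second and third derivatives are bounded. It differs from $k\cdot dist(\cdot,K_i)$ by at most $1/k$. So $e^{-\varphi_i}$ tends pointwise to the indicator function of $K_i$ as $k\to\infty$, and (i) follows by dominated convergence. □

**Proof of theorem 1.** Since $R$ and $S$ can be interchanged, it suffices to treat the lower bound. Put $\kappa=\max_M|R_M|/|S_M|$ and $c=\kappa^{1/2}$.

Let first $2\alpha=1$. By (1.1), $|I_n+RT|\le\kappa|I_n+ST|$. Write $\bar X=(|X_1|,\dots,|X_n|)$, define $\bar Y$ in the same way, and put

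$$p_R(r)=P(\bar X\le r),\quad p_S(r)=P(\bar Y\le r),\quad H=c\,p_R-p_S.$$

Theorem 2 with blocks of size one gives $H\ge0$.

For the strictness we use $\max(|u+v|,|u-v|)=|u|+|v|$. With the rotation of step 2 this gives $p_R(r)^2=P(\bar X+\bar X'\le\sqrt2\,r)$, and likewise for $S$. Consequently

$$c^2p_R(r)^2-p_S(r)^2=c\,EH(\sqrt2\,r-\bar X)+EH(\sqrt2\,r-\bar Y),\tag{2.3}$$

since the two terms $cP(\bar X+\bar Y\le\sqrt2\,r)$ on the right cancel.

Suppose that $H(r)=0$ for some $r$ with positive components. As $\bar X$ has a positive density, (2.3) forces $H=0$ on an open box. The function $H$ is real-analytic on $(0,\infty)^n$, so it vanishes identically. Then $c=1$, the vectors $\bar X$ and $\bar Y$ have the same distribution, and by (1.1) all minors coincide.

Now let $2\alpha=\nu\in\mathbb N$. Let $F_j$ be the cdf of a sum of $\nu$ independent vectors, of which $j$ are $\Gamma_n(\frac12,R)$-distributed and the others $\Gamma_n(\frac12,S)$-distributed. If $V$ is the sum of the $\nu-1$ terms common to $F_j$ and $F_{j+1}$, then

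$$F_j(x)=EG_{1/2}(x-V;S)\le c\,EG_{1/2}(x-V;R)=c\,F_{j+1}(x).$$

Unless all minors coincide, this inequality is strict, because $x-V$ has positive components with positive probability. Altogether we obtain $G_\alpha(x;S)\le\kappa^\alpha G_\alpha(x;R)$, with the asserted strictness.

Finally, suppose that $G_\alpha(x;S)\le C\,G_\alpha(x;R)$ for all $x$. Laplace transformation gives $|I_n+RT|^\alpha\le C|I_n+ST|^\alpha$. Put $t_j=0$ for $j\notin M$ and let $t_j\to\infty$ for $j\in M$. This yields $|R_M|^\alpha\le C|S_M|^\alpha$, so $C\ge\kappa^\alpha$. □

**Remarks.** The last paragraph does not use $2\alpha\in\mathbb N$. The condition on the minors in (2.2) is therefore necessary for every $\alpha>0$. The proof does not use the GCI, which is the case $p=2$, $S=R_{11}\oplus R_{22}$, $c=1$ of theorem 2.

## 3. Some consequences of theorem 1

By theorem 1, every inequality between corresponding principal minors becomes a probability inequality. The matrix facts used below are found in [6].

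**Theorem 3.** Let $2\alpha\in\mathbb N$, let $R$ and $S$ be non-singular correlation matrices, and let $x_1,\dots,x_n>0$.

(a) If $R_{12}\ne O$, then, with best possible bounds,

$$1<\frac{G_\alpha(x;R)}{G_\alpha(x_1,\dots,x_{n_1};R_{11})\,G_\alpha(x_{n_1+1},\dots,x_n;R_{22})}<\left(\frac{|R_{11}||R_{22}|}{|R|}\right)^\alpha.$$

(b) $G_\alpha(x;R)\ge G_\alpha(x;R\circ C)$ for every correlation matrix $C$, singular or not.

(c) If $S^{-1}$ has no positive off-diagonal element and $r_{ij}\ge s_{ij}$ for all $i,j$, then $G_\alpha(x;R)\ge G_\alpha(x;S)$.

(d) If $r_{ij}\le-|s_{ij}|$ for all $i\ne j$, then $G_\alpha(x;R)\ge G_\alpha(x;S)$.

In (b), (c) and (d) the inequality is strict, unless the two matrices have the same principal minors.

**Proof.** (a) Let $M_1,M_2$ be the parts of $M$ in the two blocks. Adding an index $j$ of the first block to $M$ multiplies $|R_{M_1}||R_{M_2}|/|R_M|$ by

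$$Var(X_j\mid X_i,\,i\in M_1)\big/Var(X_j\mid X_i,\,i\in M)\ge1.$$

The same holds for the second block. So the ratio is smallest for $M=\varnothing$ and largest for $M=\{1,\dots,n\}$. Apply (2.1) with $S=R_{11}\oplus R_{22}$.

(b) Oppenheim's inequality gives $|R_M\circ C_M|\ge|R_M|$.

(c) The matrix $(S_M)^{-1}$ is a Schur complement in the M-matrix $S^{-1}$, so its off-diagonal elements are non-positive. By concavity of the log-determinant,

$$\log|R_M|-\log|S_M|\le tr\big((S_M)^{-1}(R_M-S_M)\big)\le0.$$

(d) Write $R=I_n-U$ and $S=I_n-V$, so that $|v_{ij}|\le u_{ij}$. Since $R$ is positive definite, the Perron–Frobenius theorem shows that all $U_M$ and $V_M$ have spectral radius less than 1. Hence

$$-\log|S_M|=\sum_{k\ge1}\frac{tr(V_M^k)}k\le\sum_{k\ge1}\frac{tr(U_M^k)}k=-\log|R_M|.\qquad\square$$

**Remarks.** Part (b) contains the monotonicity of $G_\alpha(x;R_\tau)$ in theorem 1 of [14], where $C$ is constant on the blocks. It also contains Šidák's theorem [18], where $c_{ij}=\lambda_i\lambda_j$ for $i\ne j$. For integer $2\alpha$, part (c) is the inequality of theorem 4 in [14] without the assumption $s_{ij}>0$.

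The following case of (d) cannot be reached by (1.4) along a path of covariance matrices with monotone minors. Let $n\ge3$, $0<\rho<1/(n-1)$, and $r_{ij}=-\rho$, $s_{ij}=\rho$ for all $i\ne j$. The minors of order 3 are $1-3\rho^2\mp2\rho^3$. So every bounded symmetrical rectangle with non-empty interior has a strictly larger probability under the negative correlations. But the minors of orders 1 and 2 agree. They would be constant along a monotone path, and a continuous path with this property is constant.

## 4. Non-integer degrees of freedom

No non-integer $2\alpha$ is admissible for all $n$ and $R$ (see [3] and [17]). This alone does not exclude that the functions $G_\alpha(x;R)$ satisfy (1.3) or (2.1), since (1.4) only requires $\alpha+1$ to be admissible and integration can remove negative values of a density. The next theorem excludes it.

**Theorem 4.** Let $\alpha>0$ and $2\alpha\notin\mathbb N$. Then the values $G_\alpha(x;R)$, taken over all $n$, $R$ and $x$, are unbounded. Moreover, there are a dimension $n$, a non-singular correlation matrix $R$ and positive numbers $x_j$ with

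$$G_\alpha(x;R)<G_\alpha(x_1,\dots,x_{n-1};R_{11})\,G_\alpha(x_n).\tag{4.1}$$

**Proof.** Assume that $|G_\alpha(x;R)|\le b$ for all $n,R,x$, where $b\ge1$.

*Step 1: test functions.* Let $\varrho$ be a smooth probability density with compact support in $\mathbb R^q$, and let $F(y)=\int_{x\ge y}\varrho(x)\,dx$. On $[0,\infty)^q$, $F$ agrees with a smooth real function of compact support. Hence

$$F(y)=\int f(\omega)e^{-i\omega^ty}d\omega,\qquad y\ge0,$$

with a Schwartz function $f$ satisfying $f(-\omega)=\overline{f(\omega)}$. For any such $f$, and with $\Omega=diag(\omega)$,

$$\Big|\int f(\omega)\,|I_q+iR\Omega|^{-\alpha}d\omega\Big|=\Big|\int G_\alpha(x;R)\varrho(x)\,dx\Big|\le b.\tag{4.2}$$

The eigenvalues of $R\Omega$ are real, so the power has modulus at most 1. By dominated convergence, the bound for the left side also holds for singular $R$.

*Step 2: many copies with common factors.* Fix an integer $k>2\alpha+4$ and vectors $a_1,\dots,a_q\in\mathbb R^k$. Put

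$$\sigma(\omega)=\sum_j\omega_j,\qquad a(\omega)=\sum_j\omega_ja_j,\qquad B(\omega)=i\sum_j\omega_ja_ja_j^t+\frac{a(\omega)a(\omega)^t}{1+i\sigma(\omega)}.$$

The real part of $B(\omega)$ is positive semi-definite. Therefore

$$u(W)=\int f(\omega)(1+i\sigma(\omega))^{-\alpha}e^{-tr(WB(\omega))}d\omega$$

is a real smooth function on the cone $\mathcal P$ of positive semi-definite $(k\times k)$-matrices. It is bounded, and so is each of its derivatives.

Let $\zeta\sim N_k(0,\Sigma)$, with non-singular $\Sigma$, and $\xi_1,\dots,\xi_p\sim N(0,1)$ be independent. Let $R$ be the covariance matrix of the $pq$ variables $\xi_l+a_j^t\zeta$. If $\Omega$ has the diagonal $(\omega^{(1)},\dots,\omega^{(p)})$, a Schur complement gives

$$|I_{pq}+iR\Omega|=\prod_{l=1}^p\big(1+i\sigma(\omega^{(l)})\big)\cdot\Big|I_k+\Sigma\sum_{l=1}^pB(\omega^{(l)})\Big|.\tag{4.3}$$

All powers of these factors are taken continuously from $\Omega=O$.

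Choose an integer $N$ with $2(\alpha+N)>k-1$. Let $\partial$ be the matrix of the operators $\frac12(1+\delta_{ij})\partial/\partial w_{ij}$, and let $\Gamma_k(\cdot)$ be the multivariate gamma function. The Riesz distribution is

$$\mathcal R(\psi)=\frac1{\Gamma_k(\alpha+N)}\int_{\mathcal P}|W|^{\alpha+N-(k+1)/2}\,(|-\partial|^N\psi)(W)\,dW.$$

We need two standard facts (chapter VII in [4]). First, $\mathcal R(e^{-tr(WZ)})=|Z|^{-\alpha}$ for symmetric $Z$ with positive definite real part. Second, in the interior of $\mathcal P$, $\mathcal R$ has the density $|W|^{\alpha-(k+1)/2}/\Gamma_k(\alpha)$. This density has no zeros, because $2\alpha\notin\mathbb N$.

Put $\mathcal W_\Sigma(\psi)=|\Sigma|^{-\alpha}\mathcal R(e^{-tr(\Sigma^{-1}W)}\psi)$. Then $\mathcal W_\Sigma(e^{-tr(WB)})=|I_k+\Sigma B|^{-\alpha}$. By (4.3) and Fubini's theorem, $\mathcal W_\Sigma(u^p)$ is the first integral in (4.2) for the density $\varrho^{\otimes p}$. Thus

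$$|\mathcal W_\Sigma(u^p)|\le b\quad\text{for all }p\ge0\text{ and all }\Sigma.$$

*Step 3: $|u(I_k)|\le1$.* The map $\chi\mapsto\mathcal W_\Sigma(\chi\circ u)$ is a distribution on $\mathbb R$ with compact support. Its Fourier–Laplace transform $\sum_p(iz)^p\mathcal W_\Sigma(u^p)/p!$ is bounded by $be^{|z|}$. By the Paley–Wiener–Schwartz theorem, its support lies in $[-1,1]$.

Let $\chi$ be smooth and zero near $[-1,1]$. Then $\mathcal W_\Sigma(\chi\circ u)=0$ for every $\Sigma$. So the tempered distribution $(\chi\circ u)\mathcal R$, which is supported in $\mathcal P$, has a vanishing Lt and is zero. As the density of $\mathcal R$ has no zeros, $\chi(u(I_k))=0$. Since $\chi$ was arbitrary, $|u(I_k)|\le1$.

*Step 4: the contradiction.* Let $w\sim N_k(0,\frac12I_k)$ and $\beta=k/2-\alpha>2$. A Gaussian integration gives

$$E\exp\Big(-i\sum_j\omega_j\|w+a_j\|^2\Big)=(1+i\sigma(\omega))^{-k/2}e^{-tr\,B(\omega)}.$$

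For $s\ge0$ the function $F(y_1+s,\dots,y_q+s)$ is again a test function as in step 1, with $f(\omega)e^{-is\sigma(\omega)}$ in place of $f$. Step 3 therefore shows that

$$h(s)=E\int f(\omega)(1+i\sigma(\omega))^{\beta}\exp\Big(-i\sum_j\omega_j(\|w+a_j\|^2+s)\Big)d\omega$$

satisfies $|h(s)|\le1$. Since $g_\beta$ has the Fourier transform $(1+i\sigma)^{-\beta}$,

$$v(s):=EF(\|w+a_1\|^2+s,\dots,\|w+a_q\|^2+s)=\int_0^\infty h(y)g_\beta(y-s)\,dy.$$

Because $\beta>2$, $g_\beta''$ is integrable, and for $0<\varepsilon<1$ we get

$$|v(1+\varepsilon)-2v(1)+v(1-\varepsilon)|\le\varepsilon^2\int|g_\beta''(y)|\,dy.\tag{4.4}$$

The bound does not depend on $q$, the $a_j$ or $\varrho$, so it is preserved under pointwise limits of $v$.

Take $a_1=0$ and a dense sequence $a_2,a_3,\dots$ in the unit sphere. Let $\varrho$ concentrate at $(2,5,\dots,5)$, and then let $q\to\infty$. For $0\le s<2$ the limit is

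$$v(s)=P\big(\|w\|\le\min(\sqrt{2-s},\ \sqrt{5-s}-1)\big).$$

At $s=1$ both expressions in the minimum equal 1, with the derivatives $-\frac12$ and $-\frac14$. The density of $\|w\|$ is continuous and positive at 1. So $v$ has different one-sided derivatives at $s=1$, which contradicts (4.4). This proves the first assertion.

*Step 5: proof of (4.1).* Suppose that (4.1) never occurs. By scaling, (1.3) then holds with $n_2=1$ for all non-singular covariance matrices. By induction, $G_\alpha\ge0$.

Let $\Sigma$ be positive definite and let $d$ be a vector of the same dimension. For large $t$, the matrix $R$ with $R_{11}=\Sigma+dd^t$, $R_{12}=(1+1/t)^{1/2}d$ and $R_{22}=1$ is positive definite. With $T=T_1\oplus(t)$ it satisfies $|I+RT|=(1+t)|I+\Sigma T_1|$. Integrating (1.3) against $te^{-tx_n}dx_n$ therefore gives

$$G_\alpha(x;\Sigma)\ge G_\alpha(x;\Sigma+dd^t).$$

Any $R$ with lowest eigenvalue $\lambda$ arises from $\lambda I_n$ by finitely many additions of this kind. Hence $0\le G_\alpha(x;R)\le G_\alpha(x;\lambda I_n)\le1$, contrary to the first assertion. □

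By part (a) of the last theorem, the value $\alpha$ is necessarily inadmissible for the matrices in (4.1).

**Theorem 5.** Let $\alpha>0$. The function $G_\alpha(x;R_\tau)$ is non-decreasing in $\tau\in[0,1]$, and so (1.3) holds, in each of the following cases:

(a) $\alpha$ is admissible for $R$ and $\min(n_1,n_2)\le2$.

(b) $R=D+AA^t$ with a positive definite diagonal matrix $D$ and a real $(n\times m)$-matrix $A$, and $2\alpha>m-3$.

In particular, every existing $\Gamma_n(\alpha,R)$-distribution with a correlation matrix $R$ satisfies $G_\alpha(x;R)\ge\prod_jG_\alpha(x_j)$.

**Remarks.** Theorem 2 in [14] requires infinite divisibility and $n_2=1$. Theorem 3 in [14] gives the monotonicity in (b) for $2\alpha>\min(m+k-3,n-4)$, where $k\le m$ is the number of factors of $R_{22}$. The pair of Wishart matrices in the proof also occurs in [15] and [19].

For infinitely divisible distributions, (1.3) with arbitrary $n_1$ is left open in [14] and [16]. It follows from a known result: an infinitely divisible vector with non-negative components is associated [12].

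**Proof.** The minors of $R_\tau$ are non-increasing in $\tau$ (proof of theorem 1 in [14]). By (1.4), it suffices to show that $\beta=\alpha+1$ is admissible for $R_\tau$, $0<\tau<1$.

In both cases $R=(C_1\oplus C_2)+AA^t$, where $A$ has $m$ columns and the row blocks $A_1,A_2$, and $2\beta>m-1$. In (b), take $C_1\oplus C_2=D$. In (a), assume $n_2\le2$ and take

$$m=n_2,\quad A_1=R_{12}R_{22}^{-1/2},\quad A_2=R_{22}^{1/2},\quad C_1=R_{11}-R_{12}R_{22}^{-1}R_{21},\quad C_2=O.$$

With $T=T_1\oplus T_2$, $B_i=A_i^tT_i(I+C_iT_i)^{-1}A_i$ and $s=1-\tau^2$, Schur complements give

$$|I_n+R_\tau T|=|I+C_1T_1|\,|I+C_2T_2|\,|I_m+sB_2|\,\big|I_m+B_1+\tau^2B_2(I_m+sB_2)^{-1}\big|.$$

For $2\beta>m-1$, the central and non-central Wishart distributions of order $m$ exist for every non-centrality matrix [5]. Let $W_1$ have the Lt $|I_m+B|^{-\beta}$. Given $W_1$, let $W_2$ have the Lt

$$|I_m+sB|^{-\beta}\exp\big(-\tau^2\,tr(W_1B(I_m+sB)^{-1})\big).$$

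Then

$$|I_n+R_\tau T|^{-\beta}=E\prod_{i=1}^2|I+C_iT_i|^{-\beta}e^{-tr(W_iB_i)}.\tag{4.5}$$

It remains to see that, for fixed $W_i$, both factors are Laplace transforms of probability distributions. In (b), they are products of Laplace transforms of univariate non-central gamma distributions.

In (a), the second factor belongs to a point mass. For the first one, write $W_1=w_1w_1^t+w_2w_2^t$. The factor then equals

$$|I+C_1T_1|^{-\alpha}\prod_{l=1}^2|I+C_1T_1|^{-1/2}\exp(-w_l^tB_1w_l).$$

The $l$-th term of the product is the Lt of the squared components of an $N_{n_1}(A_1w_l,\frac12C_1)$-vector. Furthermore, with $T_2=tI$,

$$|I+C_1T_1|^{-\alpha}=\lim_{t\to\infty}\big(|I_n+RT|/|I+R_{22}T_2|\big)^{-\alpha}.$$

For each $t$, the expression on the right is the Lt of the first block of an exponentially tilted $\Gamma_n(\alpha,R)$-distribution. By the continuity theorem, the limit is also the Lt of a probability distribution. So (4.5) is such an Lt.

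The last assertion follows by repeated use of (a), since marginal distributions inherit admissibility. □

Theorems 1 and 4 show that (2.2) holds for all dimensions and all matrices exactly when $2\alpha\in\mathbb N$. It remains open whether (2.2) holds for non-integer $2\alpha$ whenever $\alpha$ is admissible for both $R$ and $S$. For general admissible $R$ with $n_1,n_2\ge3$, this is open even in the special case (1.3).
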